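\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\OD}{{\rm OD}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{The strong partition property at $\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

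\begin{document}

\begin{abstract}
We show that $\Theta$ can be a strong partition cardinal.
Starting from the Largest Suslin Axiom, we construct a model of $\mathsf{ZF}+\mathsf{AD}_\R$ in which every coloring of $[\Theta]^\Theta$ by sets of reals has a monochromatic set of size $\Theta$.
The proof combines an analysis of interlacing patterns with a Prikry type forcing over a model of determinacy.
The model satisfies $\mathsf{DC}_\R$ but not full $\mathsf{DC}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the extent of the strong partition property under the axiom of determinacy.

For an uncountable cardinal $\kappa$ and a set $Y$, the relation $\kappa\rightarrow(\kappa)^\kappa_Y$ says that every $c:[\kappa]^\kappa\rightarrow Y$ is constant on $[H]^\kappa$ for some $H\in[\kappa]^\kappa$.
One calls $\kappa$ a \emph{strong partition cardinal} iff this holds with $Y=2$.
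As usual, $\Theta$ is the least nonzero ordinal which is not a surjective image of $\R$.

Martin proved from \textsf{AD} that $\aleph_1$ is a strong partition cardinal, and Kleinberg \cite{Kl} developed the theory of these cardinals and their ultrapowers.
Jackson established the property at all the odd projective ordinals, see \cite{Ja}.
Kechris, Kleinberg, Moschovakis and Woodin \cite{KKMW} showed that strong partition cardinals are unbounded in $\Theta$, and by Kechris and Woodin \cite{KW} this statement is equivalent to \textsf{AD} in $L(\R)$.

In all these arguments the subsets of $\kappa$ are coded by reals, and therefore $\kappa<\Theta$.
This leaves the question of whether $\Theta$ itself can be a strong partition cardinal, which as far as we know has remained open.
It is consistent with $\mathsf{AD}_\R$ that $\Theta$ is measurable; see \cite{MRT} for a recent use of this theory.
Goldberg and Sargsyan \cite{GS} showed that in minimal Nairian models $\Theta$ and all its finite successors are measurable.
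We are not aware of an earlier model in which $\Theta\rightarrow(\Theta)^\alpha_2$ was shown to hold for an uncountable $\alpha$.
We answer the question positively.

\begin{theorem}
\label{thmmain}
If the Largest Suslin Axiom is consistent, then so is
$$
\mathsf{ZF}+\mathsf{AD}_\R+\mathsf{DC}_\R+\Theta\rightarrow(\Theta)^\Theta_{\mathcal{P}(\R)}.
$$
In particular, it is consistent that $\Theta\rightarrow(\Theta)^\Theta_\lambda$ for every $\lambda<\Theta$.
\end{theorem}

By Sargsyan and Trang \cite{ST}, the hypothesis follows from the consistency of a Woodin limit of Woodin cardinals.
We stress that full \textsf{DC} fails in our model, see Remark \ref{remdc}.

The analogous question above $\Theta$ is mentioned in the work of Ben-Neria and Garti \cite{BG} on Magidor cardinals.
Building on Kleinberg, they observe that the obstruction to homogeneity lies in the way in which functions interlace.
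They overcome it by arranging a single interlacing pattern, so that many functions can be shuffled into one.
They also carry homogeneous sets into Prikry extensions of models of \textsf{AD}.
Interlacing and a Prikry type extension also appear in our construction.
We force a family of subsets of $\Theta$, indexed by $\Q$, whose members interlace in one fixed way.
Then we show that any unbounded subset of a member can be shuffled into the family, and thus becomes a member of another generic family which generates the same model.

Several ideas are borrowed.
The game of Section \ref{sectowers} is a version, with several levels, of Martin's game as used in \cite{KKMW}.
The forcing is modeled on Henle's Radin-like forcing \cite{He}.
The derivation of a partition relation from the fact that subsets of a generic set are generic is due to Mathias \cite{Ma}.
Measures with illfounded ultrapowers were constructed by Spector \cite{Sp}.

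The rest of the paper has three parts.\\

\noindent
In \textbf{Section \ref{sectowers}} we prove a partition theorem for finite towers of subsets of the largest Suslin cardinal $\theta$. We show that the resulting measures are $\R$-complete from the point of view of an inner model in which $\theta=\Theta$.\\

\noindent
In \textbf{Section \ref{secforcing}} we force a tower indexed by the rationals over this inner model. We define the final model and show that it has no new sets of reals.\\

\noindent
In \textbf{Section \ref{secshuffle}} we carry out the shuffling argument, prove Theorem \ref{thmmain}, and list some open problems.

\section{Partition measures on towers}\label{sectowers}

The Largest Suslin Axiom, \textsf{LSA}, says that $\mathsf{AD}^+$ holds, that there is a largest Suslin cardinal, and that this cardinal is a member of the Solovay sequence.
From now on $V$ is a model of $\mathsf{ZF}+\mathsf{LSA}+V=L(\mathcal{P}(\R))$ and $\theta$ is its largest Suslin cardinal.
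Let $\Gamma$ be the class of Suslin sets and $\Delta=\Gamma\cap\check{\Gamma}$.
The word \emph{bounded} means bounded in $\theta$, unless another ordinal is specified.

We collect the known results that we need.
For $(\aleph)$ and $(\beth)$ see \cite[Section 3]{Ja}, \cite{La} and \cite{ST}.
Item $(\beth)$ expresses the fact that $\theta$ is a limit point of the Solovay sequence.
Item $(\gimel)$ is due to Woodin, see \cite{CK}, and $(\daleth)$ is the coding lemma of Moschovakis with its uniform version, see \cite{KKMW} and \cite[Section 3]{KoW}.

\begin{fact}
\label{factlsa}${}$
\begin{enumerate}
\item [$(\aleph)$] \textsf{DC} holds and $\theta$ is regular.
The class $\Gamma$ is not selfdual, and it is closed under $\wedge,\vee,\exists^\R,\forall^\R$.
There is a $\Gamma$-complete set $P$ with a $\Gamma$-norm $u\mapsto|u|$ onto $\theta$.
A set is in $\Delta$ iff its Wadge rank is below $\theta$, iff it is $\lambda$-Suslin for some $\lambda<\theta$.
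The lengths of the prewellorderings in $\Delta$ are cofinal in $\theta$ and smaller than $\theta$.
\item [$(\beth)$] If $S\subseteq\theta$ is bounded, then the Wadge ranks of the $\OD_S$ sets of reals are bounded.
\item [$(\gimel)$] If $S$ is any set of ordinals, then every $\OD_S$ set of reals has an $\infty$-Borel code in $\HOD_S$.
\item [$(\daleth)$] Let $\lambda<\theta$. Some surjection from $\R$ onto $\mathcal{P}(\lambda)$ is definable from a member of $\Delta$.
If $W_\xi\subseteq\R$ is nonempty for $\xi<\lambda$, then some $W\in\Delta$ with $W\subseteq\bigcup_\xi W_\xi$ meets every $W_\xi$.
Finally, let $U$ be universal for $\Sigma^1_1$ with two predicates.
For every $X\subseteq\theta$ there is a real $x$ such that $X$ equals
$$
X_x=\{\alpha<\theta: U_x(\{u\in P:|u|<\alpha\},\{u\in P:|u|=\alpha\})\neq\emptyset\}.
$$
\end{enumerate}
\end{fact}

The coding $x\mapsto X_x$ has the following compactness property.

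\begin{lemma}
\label{lemcompact}
Let $R\subseteq\R^n$ be in $\Delta$ and let $\varphi$ be a first order sentence.
Suppose that for every $\bar{x}\in R$ there is $\alpha<\theta$ for which
$$(\alpha,<,X_{x_1}\cap\alpha,\ldots,X_{x_n}\cap\alpha)\models\varphi.$$
Then the least such ordinals $\alpha$ form a bounded set.
\end{lemma}

\pf
For $u\in P$ the sets $\{u'\in P:|u'|<|u|\}$ and $\{u'\in P:|u'|=|u|\}$ are in $\Delta$, uniformly in $u$.
Hence both ``$u\in P$ and $|u|\in X_x$'' and ``$u\in P$ and $|u|\notin X_x$'' are in $\Gamma$.
A quantifier over the ordinals below $|u|$ amounts to a real quantifier.
By induction on formulas, the relation $Q(\bar{x},u)$ which says that $u\in P$ and $\varphi$ holds at $|u|$ is in $\Gamma$.

Put $|u|=\infty$ for $u\notin P$. Let $B$ be the set of reals $u$ such that for some $\bar{x}\in R$ there is no $u'$ with $Q(\bar{x},u')$ and $|u'|\leq|u|$.
Then $B\in\check{\Gamma}$, and $B\subseteq P$ by our assumption.
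By the boundedness principle the norm is bounded on $B$, as required.
\qedref{lemcompact}

For $X\subseteq\theta$ let $\acc(X)$ be the set of nonzero $\gamma<\theta$ with $\sup(X\cap\gamma)=\gamma$, and let $\overline{X}=X\cup\acc(X)$.
Call $X$ \emph{proper} iff it is unbounded, $X\cap\acc(X)=\emptyset$, and there is a function assigning to each $\gamma\in X$ a cofinal subset of $\gamma$ of order type $\omega$.

If $X$ is proper then $\overline{X}=\acc(Z)$ for some $Z$: take the union, over $\gamma\in X$, of the part of the ladder at $\gamma$ above $\sup(X\cap\gamma)$.
If $X,Y$ are unbounded then the isolated points of the club $\acc(X)\cap\acc(Y)$ form a proper set, the ladders being obtained by alternating between $X$ and $Y$.
In particular, every club has a proper subset.

The letter $F$, with or without decorations, will denote a finite nonempty subset of $\Q$.

\begin{definition}
\label{defgauge}{(Towers and gauges)}
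\begin{enumerate}
\item [$(\aleph)$] An $F$-\emph{tower} is a sequence $g=(g_r:r\in F)$ of proper sets, called its \emph{columns}.
\item [$(\beth)$] A \emph{gauge} is a sequence $A=(A_\gamma:\gamma<\theta\text{ is a limit})$ with the following properties.
Each $A_\gamma$ is a family of cofinal subsets of $\gamma$.
If $a\in A_\gamma$ and $b\subseteq\gamma$ contains a final segment of $a$, then $b\in A_\gamma$.
For every club $E\subseteq\theta$ there are club many $\gamma$ with $E\cap\gamma\in A_\gamma$.
\item [$(\gimel)$] A tower $g$ \emph{obeys} $A$ iff for all $r\in F$ and $\gamma\in g_r$ we have $\gamma\in A_\gamma$, and also $\overline{g_{r'}}\cap\gamma\in A_\gamma$ for every $r'<r$ in $F$.
\end{enumerate}
\end{definition}

If $g$ obeys a gauge then $g_r\subseteq\acc(g_{r'})$ for $r'<r$.
So the columns are disjoint, and the columns which accumulate at a point of $g_r$ are exactly those below $r$.
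This is the interlacing pattern with which we work.

A countable intersection of gauges is a gauge.
A tower obeying $A$ can be built from the bottom up: once the lower columns are given, there is a club such that any of its proper subsets may serve as the next column.
Hence the sets $\{g:g\text{ obeys }A\}$ generate a filter $\mu_F$ on the $F$-towers.
This filter is ordinal definable, and \emph{almost every} will refer to it.

Suppose that $g,g'$ obey $A$ and $\delta<\theta$. Then each of the following operations on $g$ gives a tower which obeys $A$:
\begin{enumerate}
\item [$(a)$] discarding some of the columns;
\item [$(b)$] removing all the ordinals $\leq\delta$;
\item [$(c)$] following $g$ up to and including $\delta$, and $g'$ above $\delta$;
\item [$(d)$] replacing the top column by an unbounded subset of it.
\end{enumerate}

\begin{theorem}
\label{thmtowers}
Let $\lambda<\theta$ and let $(B_\xi:\xi<\lambda)$ be sets of $F$-towers.
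There is a gauge $A$ such that each $B_\xi$ contains either all or none of the towers obeying $A$.
Thus $\mu_F$ is a $\theta$-complete ultrafilter.
\end{theorem}

\pf
We may assume that $F=\{1,\ldots,n\}$.
For each $\xi$ consider the following game on the integers.
Player I produces codes for sets $X^1,\ldots,X^n\subseteq\theta$, and player II produces codes for $Y^1,\ldots,Y^n\subseteq\theta$.
If all these sets are unbounded then the \emph{outcome} is the tower whose $i$th column consists of the isolated points of $\acc(X^i)\cap\acc(Y^i)$, and I wins iff the outcome is in $B_\xi$.
Otherwise let $i$ be least such that one of $X^i,Y^i$ is bounded. In this case II wins iff
$$\sup\{\beta+1:\beta\in X^i\}\leq\sup\{\beta+1:\beta\in Y^i\}.$$

In a given run, denote the sets of the loser by $Z^i$ and those of the winner by $K^i$.
The rules imply:
\begin{enumerate}
\item [$(\star)$] If $Z^j$ is unbounded for all $j<i$ and $\beta\in Z^i$, then $K^i$ has an element $\geq\beta$.
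\end{enumerate}
Indeed, at the first index at which a bounded set appears, the set of the loser is bounded. So this index, if it exists, is at least $i$, and $(\star)$ follows.

By determinacy and the coding lemma there is a set $W\in\Delta$ of winning strategies for these games, containing one for each game.
Let $R\in\Delta$ be the set of runs which follow a member of $W$, with the codes of the loser listed first.
Fix a club $E$, an index $i$ and $\beta<\theta$.
By $(\star)$, every run in $R$ with $\beta\in Z^i$ admits an ordinal $\eta\geq\beta$ such that
\begin{equation}\label{eqalt}
\eta\in K^i,\qquad\text{or}\qquad\eta\in E-\acc(Z^j)\text{ for some }j<i.
\end{equation}
Apply Lemma \ref{lemcompact}, with codes for $E$ and $\{\beta\}$ as additional constant coordinates.
We get a least $b_E(\beta)<\theta$ such that, for every $i$ and every such run, some $\eta\in[\beta,b_E(\beta))$ satisfies \eqref{eqalt}.
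Let $D_E$ be the club of points of $\acc(E)$ which are closed under $b_E$.
Let $A_\gamma$ consist of the subsets of $\gamma$ which contain a final segment of $E\cap\gamma$, for some club $E$ with $\gamma\in D_E$.
Clearly $A$ is a gauge.

Fix $\xi$ and a strategy in $W$ which wins the $\xi$th game, and let $g$ obey $A$.
Against this strategy play sets $Z^i$ with $\acc(Z^i)=\overline{g_i}$.
Let $\gamma\in g_i$.
There is a club $E$ such that $\gamma\in D_E$ and a final segment of $E\cap\gamma$ is contained in $\overline{g_j}$ for all $j<i$. Here we use the fact that the sets $\overline{g_j}$ decrease with $j$.
For large $\beta\in Z^i\cap\gamma$ the second alternative of \eqref{eqalt} fails throughout $[\beta,\gamma)$, so $K^i$ meets $[\beta,\gamma)$.
Thus $\overline{g_i}\subseteq\acc(K^i)$ for every $i$, and the outcome of the run is $g$.
It follows that $g\in B_\xi$ iff the strategy belongs to player I.
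\qedref{thmtowers}

By $(a)$, $\mu_{F'}$ projects to $\mu_F$ whenever $F\subseteq F'$.
Write $\min g$ for the least ordinal which appears in $g$.

\begin{corollary}
\label{cornormal}
If $B_\delta\in\mu_F$ for every $\delta<\theta$, then almost every $g$ belongs to $\bigcap\{B_\delta:\delta<\min g\}$.
\end{corollary}

\pf
By completeness we may assume that the sets $B_\delta$ decrease.
Suppose that the conclusion fails for every tower obeying $A^*$.
Choose increasing ordinals $\delta_n$, gauges $A^n$ which refine $A^*$ and witness $B_{\delta_n}\in\mu_F$, and clubs $C_n\subseteq\{\gamma:\gamma\in A^n_\gamma\}$, so that $\delta_{n+1}\in\bigcap_{i\leq n}C_i$.
The ordinal $\gamma=\sup_n\delta_n$ has countable cofinality and lies in every $C_n$.
Hence some tower $g$ with $\min g=\gamma$ obeys all the $A^n$, a contradiction.
\qedref{cornormal}

Let $M$ be the class of sets which are hereditarily ordinal definable from bounded subsets of $\theta$.
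This is a model of \textsf{ZF}, and a subset of $M$ which is definable in $V$ from a member of $M$ belongs to $M$.
Each member of $\Delta$ is the projection of a tree coded by a bounded set.
So by Fact \ref{factlsa} we have $\mathcal{P}(\R)\cap M=\Delta$ and $\Theta^M=\theta$.

\begin{lemma}
\label{lemreals}
Suppose that $(B_x:x\in\R)$ is definable in $V$ from a member of $M$, and that each $B_x\in\mu_F$.
Then $\bigcap_xB_x\in\mu_F$.
\end{lemma}

\pf
Fix a bounded $S$ such that the sequence is $\OD_S$.
By Fact \ref{factlsa}$(\beth)$, in $M$ there is a surjection from $\R$ onto the wellordered family of $\OD_S$ sets of reals.
So Vop\v{e}nka's forcing of nonempty $\OD_S$ sets of reals has a copy $\mathbb{V}\in\HOD_S$ whose domain is some $\lambda<\theta$.
Every real $x$ induces a $\HOD_S$-generic filter $G^x\subseteq\mathbb{V}$, which interprets a fixed name $\dot{x}$ as $x$.

We claim that for almost every $g$ the models $\HOD_{S,g}$ and $\HOD_S$ have the same subsets of $\lambda$.
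If not, then by $\theta$-completeness the least counterexample is the same set for almost every $g$.
Since $\mu_F$ is ordinal definable this set is $\OD_S$, which is absurd.

For such a tower $g$, every $G^x$ is generic over $\HOD_{S,g}$.
The set $Y_g=\{x:g\in B_x\}$ has an $\infty$-Borel code in $\HOD_{S,g}$.
Take the least one, and let $Z_g\subseteq\lambda$ be the set of conditions which force that $\dot{x}$ satisfies it.
Then $x\in Y_g$ iff $G^x$ meets $Z_g$.
By completeness $Z_g$ is constant almost everywhere, and hence so is $Y_g$.
Each real belongs to $Y_g$ for almost every $g$, so the constant value is $\R$.
\qedref{lemreals}

An $F$-\emph{stem} $t$ consists of an ordinal $\hgt(t)<\theta$ and sets $t_r\subseteq\hgt(t)+1$ for $r\in F$.
All stems belong to $M$.
If $k$ is a sequence of subsets of $\theta$, then $k_F$ is its restriction to the columns in $F$, and $k|\delta$ is obtained by intersecting each column with $\delta+1$ and assigning the height $\delta$.
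For a tower $g$ let $t*g$ agree with $t$ up to $\hgt(t)$ and with $g$ above it.
By \emph{almost every continuation of $t$} we mean $t*g$ for almost every $g$.
The next lemma is related to the almost everywhere club uniformization used in \cite{CJT}.

\begin{lemma}
\label{lemdiag}
Let $(B_{t,x})$ be indexed by the $F$-stems and the reals, and definable in $V$ from a member of $M$.
Suppose that for all $t,x$ almost every continuation of $t$ is in $B_{t,x}$. Then:
\begin{enumerate}
\item [$(\aleph)$] There is a gauge $A$ such that $t*g\in B_{t,x}$ for all $t,x$ and all $g$ obeying $A$.
\item [$(\beth)$] Almost every continuation $k$ of a stem $t$ belongs to $B_{k|\delta,x}$ for all $x$ and all $\delta\geq\hgt(t)$.
\end{enumerate}
\end{lemma}

\pf
Let $B_\delta$ be the set of $g$ such that $t*g\in B_{t,x}$ for all $x$ and all $t$ of height $\delta$.
In $M$ these pairs $(t,x)$ form a surjective image of $\R$, so $B_\delta\in\mu_F$ by Lemma \ref{lemreals}.
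Let $A$ witness the conclusion of Corollary \ref{cornormal}.
If $g$ obeys $A$ then so does its part $g'$ above $\hgt(t)$, and $t*g=t*g'$. This gives $(\aleph)$.
For $(\beth)$, notice that if $k=t*g$ and $\delta\geq\hgt(t)$ then $k=(k|\delta)*g$.
\qedref{lemdiag}

\section{Forcing a tower indexed by the rationals}\label{secforcing}

In this section we force over $M$.
The phrase \emph{almost every} continues to refer to the towers of $V$.
As we are proving a consistency result, we may treat $V$ as countable.

An $F$-\emph{tree} is a set $T\in M$ of $F$-stems which is closed under initial segments.
A stem $s$ is \emph{large} in $T$ iff almost every continuation of $s$ has all its initial segments in $T$.
This relation is definable in $V$, so it belongs to $M$.

\begin{definition}
\label{defforcing}
A condition in $\mathbb{P}$ is a pair $(s,T)$ where, for some $F$ called the support, $T$ is an $F$-tree and $s$ is an $F$-stem which is large in $T$.
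A condition $(s',T')$ extends $(s,T)$ iff its support contains $F$, the stem $s'_F$ end-extends $s$, and $t_F\in T$ for every $t\in T'$.
\end{definition}

One can enlarge the support of a condition, with arbitrary new columns in the stem.
Two conditions with the same stem are compatible.
By operation $(c)$, if $(s,T)$ is a condition then for almost every continuation $k$ of $s$, all the pairs $(k|\delta,T)$ with $\delta\geq\hgt(s)$ are conditions.

A \emph{family} is a sequence $k=(k_r:r\in\Q)$ of subsets of $\theta$, possibly outside $V$, such that every $k_F|\delta$ is in $M$.
It \emph{satisfies} a condition $(s,T)$ with support $F$ iff $k_F$ end-extends $s$ and has all its initial segments in $T$.
It is \emph{generic} iff it satisfies a member of every dense subset of $\mathbb{P}$ in $M$.

For each $p=(s,T)$, the conditions which either extend $p$ or have a stem which already violates $p$ form a dense open set.
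Indeed, if a stem is not large in $T$ then almost every continuation of it leaves $T$.
It follows that the conditions satisfied by a generic family form a generic filter.
Conversely, the union of the stems in a generic filter is a generic family.
So we identify the two notions.
By density, each column of a generic family has order type $\theta$.

\begin{lemma}
\label{lemtransfer}
Let $Z\in M$ be a set of pairs of $F$-stems.
Suppose that for each $t$, almost every continuation $k$ of $t$ satisfies $(t,k|\eta)\in Z$ for all $\eta\geq\hgt(t)$.
Then for every generic $G$ there is $\delta_0<\theta$ such that $(G_F|\delta,G_F|\eta)\in Z$ whenever $\delta_0\leq\delta\leq\eta<\theta$.
\end{lemma}

\pf
Let $(s,T)$ be a condition whose support contains $F$, and let $\delta_0=\hgt(s)$.
Remove from $T$ the stems which violate the conclusion.
By Lemma \ref{lemdiag}$(\beth)$, $s$ is large in the remaining tree. The lemma follows by density.
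\qedref{lemtransfer}

\begin{definition}
\label{defsym}
A \emph{symmetry} is a bijection $\Phi$ on families with the following properties.
\begin{enumerate}
\item [$(\aleph)$] For every $F$ there are $F'$ and a function which computes $\Phi(k)_F|\delta$ from $k_{F'}|\delta$, for all $k$ and $\delta$.
The same holds for $\Phi^{-1}$, and the system of these functions is in $M$.
\item [$(\beth)$] There is $\delta^*<\theta$ such that the following holds for every $F$ and all large enough $F'$.
If $t$ is an $F'$-stem of height at least $\delta^*$ and $A$ is a gauge, then for almost every continuation $k$ of $t$, the part of $\Phi(k)_F$ above $\hgt(t)$ is a tower which obeys $A$.
\end{enumerate}
\end{definition}

There are two evident examples.
One may permute the columns by an order automorphism of $\Q$.
One may also \emph{translate} by a stem $s$, replacing $k_r$ by $k_r\triangle s_r$ for each column $r$ of $s$.

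\begin{lemma}
\label{lemsym}
If $\Phi$ is a symmetry and $G$ is generic, then $\Phi(G)$ is generic and $M[\Phi(G)]=M[G]$.
\end{lemma}

\pf
We apply $\Phi$ and $\Phi^{-1}$ to stems by regarding the missing columns as empty.
Let $D\in M$ be dense, and let $(s,T)$ be a condition with support $F$ and $\hgt(s)\geq\delta^*$.
Choose $F_1$ so that $\Phi(k)_{F_1}$ determines $k_F$.
Let $s_1=\Phi(s)_{F_1}$, and let $T_1$ be the tree of $F_1$-stems $t$ with $\Phi^{-1}(t)_F\in T$.
Then $s_1$ is large in $T_1$.
Otherwise almost every continuation of $s_1$ leaves $T_1$, and by Definition \ref{defsym}$(\beth)$ almost every continuation of $s$ leaves $T$.

Pick $(s_2,T_2)\in D$ extending $(s_1,T_1)$, with support $F_2$.
Choose a large $F_3\supseteq F$ so that $k_{F_3}$ determines $\Phi(k)_{F_2}$.
Let $s_3=\Phi^{-1}(s_2)_{F_3}$, and let $T_3$ be the tree of $F_3$-stems $t$ with $\Phi(t)_{F_2}\in T_2$.
By Definition \ref{defsym}$(\beth)$ again, $(s_3,T_3)$ is a condition.
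It extends $(s,T)$, and if $G$ satisfies it then $\Phi(G)$ satisfies $(s_2,T_2)$.
So $\Phi(G)$ is generic by density.
Each of $G,\Phi(G)$ is computed from the other by a system of functions in $M$, so the extensions are equal.
\qedref{lemsym}

Fix a generic $G$. Let $\mathscr{S}$ be the collection of all sets of the form
$$
\{\alpha<\theta:\exists\delta\ (G_F|\delta,\alpha)\in Z\},
$$
where $F$ varies and $Z\in M$.
Every column $G_r$ is in $\mathscr{S}$.
By Definition \ref{defsym}$(\aleph)$, applying a symmetry to $G$ does not change $\mathscr{S}$.

Let $N$ be the class of sets which are hereditarily definable in $(M[G],\in,M)$ from $\mathscr{S}$ and finitely many members of $\mathscr{S}\cup M$.
By the usual argument for $\HOD$, $N$ is a model of \textsf{ZF}.
Every member of $N$ is definable from $\mathscr{S}$, some $G_F$ and a member of $M$.
An $F$-\emph{statement} is a statement of the forcing language about $(M[G],\in,M)$ whose parameters are $\mathscr{S}$, $G_F$ and members of $M$.

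\begin{lemma}
\label{lemvalue}
For each $F$-statement $\varphi$ there is a function $v_\varphi$ from the $F$-stems to $2$, definable in $M$ uniformly in the parameters of $\varphi$, such that:
\begin{enumerate}
\item [$(\aleph)$] $v_\varphi(t)=1$ iff some condition with stem $t$ forces $\varphi$, and $v_\varphi(t)=0$ iff some condition with stem $t$ forces $\neg\varphi$.
\item [$(\beth)$] Almost every continuation $k$ of $t$ satisfies $v_\varphi(k|\delta)=v_\varphi(t)$ for all $\delta\geq\hgt(t)$.
\item [$(\gimel)$] For every generic family $G'$, the truth value of $\varphi$ for $G'$ is the eventual value of $v_\varphi(G'_F|\delta)$.
\end{enumerate}
\end{lemma}

\pf
Say that $t$ \emph{accepts} iff some condition $(s,T)$ with $s_F=t$ forces $\varphi$, and that $t$ \emph{rejects} iff some such condition forces $\neg\varphi$.

No stem does both.
Otherwise take witnesses $(s,T)$ and $(s',T')$ with a common support, and let $\tau$ be the translation by $s\triangle s'$.
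Then $(s,T\cap\tau[T'])$ is a condition.
If a generic $G'$ satisfies it, then $\tau(G')$ satisfies $(s',T')$.
But $G'$ and $\tau(G')$ give the same extension, the same $\mathscr{S}$ and the same $F$-columns, a contradiction.

If $t$ accepts, then along almost every continuation of $t$ all the longer initial segments accept. The same holds for rejecting.

Now fix any $t$, and consider only initial segments of height at least $\hgt(t)$.
Suppose that almost every continuation of $t$ has no segment which accepts or rejects.
Then $t$, with the tree of stems having no such segment, is a condition no extension of which decides $\varphi$. This is impossible.
So, without loss of generality, almost every continuation of $t$ has an accepting segment.
By Lemma \ref{lemdiag}$(\beth)$, along almost every continuation both acceptance and rejection persist once they occur.
Hence almost every continuation has no rejecting segment.
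Thus $t$, with the tree of stems having no rejecting segment, is a condition, and it forces $\varphi$.

This defines $v_\varphi$ and proves $(\aleph)$ and $(\beth)$.
By Lemma \ref{lemtransfer} the value $v_\varphi(G'_F|\delta)$ is eventually constant.
Since $G'$ satisfies conditions which decide $\varphi$ and have arbitrarily high stems, $(\gimel)$ follows.
\qedref{lemvalue}

\begin{corollary}
\label{cornonew}
$N$ has the same reals, the same sets of reals and the same bounded subsets of $\theta$ as $M$.
Hence $\Theta^N=\theta$ and $N\models\mathsf{AD}_\R+\mathsf{DC}_\R$.
\end{corollary}

\pf
Let $Y\subseteq\R^M$ be in $N$, and let $\varphi_x$ be the $F$-statement ``$x\in Y$'', for a suitable $F$.
By Lemmas \ref{lemdiag} and \ref{lemtransfer} there is $\delta_0$ such that $v_{\varphi_x}(G_F|\delta)$ is constant for $\delta\geq\delta_0$, simultaneously for all $x$.
So $Y=\{x:v_{\varphi_x}(G_F|\delta_0)=1\}\in M$.
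Every nonzero $\lambda<\theta$ is a surjective image of $\R$ in $M$, so $N$ has no new subsets of $\lambda$, and in particular no new reals.

It follows that $\Theta^N=\theta$, that \textsf{AD} and $\mathsf{DC}_\R$ hold in $N$, and that every set of reals is Suslin in $N$.
By the theorem of Martin and Woodin (see \cite{La}), these statements imply $\mathsf{AD}_\R$.
\qedref{cornonew}

\section{Interlacing and strong partitions}\label{secshuffle}

Our monochromatic sets will be final segments of the generic columns.
A subset $h$ of a column $G_q$ may be defined from higher columns, so it need not interlace with the other columns in the way that $G_q$ does.
We repair the pattern by moving points between the columns.
The density of $\Q$ provides the room for doing so.

\begin{proposition}
\label{propshuffle}
Suppose that $q>\max F^*$ and that $h\in N$ is an unbounded subset of $G_q$.
Then a finite composition of symmetries takes $G$ to a family $G'$ with $G'_{F^*}=G_{F^*}$ and $G'_q=h$.
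\end{proposition}

\pf
Let $h$ be defined from $\mathscr{S}$, $G_{F_0}$ and a member of $M$, where $F_0\supseteq F^*\cup\{q\}$.
Conjugating by an automorphism of $\Q$, we may assume that $q=1$ and that the positive members of $F_0$ are $1,\ldots,m$.
Let $\ell=m+1$.

It suffices to find a symmetry $\Phi$ which does not change the columns $r\leq 0$, such that $\Phi(G)_\ell$ and $h$ agree on a final segment of $\theta$.
Indeed, we can then move column $\ell$ to position $1$ by an automorphism of $\Q$ which fixes every $r\leq 0$.
The remaining error is a bounded set in $N$, so it lies in $M$ and is corrected by a translation.

\medskip\noindent
\textbf{Step 1: A rule for selecting $h$.}
We may assume that the definition of $h$ yields an unbounded subset of column $1$ for every generic family, by letting it yield the entire column otherwise.
Let $\psi_\delta$ be the $F_0$-statement ``the least element of $G_1$ above $\delta$ belongs to $h$''.
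Call an $F_0$-stem $t$ of height $\delta$ \emph{positive} iff $v_{\psi_\delta}(t)=1$.
A point $\gamma\in k_1$ is \emph{selected} in $k$ iff $k_{F_0}|\delta$ is positive for all sufficiently large $\delta<\gamma$.
We claim the following.
\begin{enumerate}
\item [(S1)] Almost every continuation $k$ of an $F_0$-stem $t$ has this property: if $\hgt(t)\leq\delta\leq\eta$ and $k_1\cap(\delta,\eta]=\emptyset$, then $k|\delta$ is positive iff $k|\eta$ is positive.
\item [(S2)] In every generic family, the set of selected points agrees with the interpretation of $h$ on a final segment of $\theta$.
\item [(S3)] In almost every continuation of any $F_0$-stem, the set of selected points is unbounded.
\end{enumerate}

By Lemmas \ref{lemvalue} and \ref{lemdiag}, almost every continuation $k$ of $t$ satisfies $v_{\psi_\delta}(k|\eta)=v_{\psi_\delta}(k|\delta)$ whenever $\hgt(t)\leq\delta\leq\eta$.
If $k_1\cap(\delta,\eta]=\emptyset$ then every condition with stem $k|\eta$ forces $\psi_\delta\leftrightarrow\psi_\eta$. This proves (S1).

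By Lemma \ref{lemtransfer}, the same equality holds in a generic family for all large $\delta$.
So for large $\delta$, its stem of height $\delta$ is positive iff $\psi_\delta$ is true.
By the same lemma, all large points of column $1$ are limit ordinals which are isolated in that column. This gives (S2).

For (S3) it is enough, by Lemma \ref{lemdiag}, to see that almost every continuation of $t$ has a selected point above $\hgt(t)$.
If not, then some condition with stem $t$ forces that there is no such point, contradicting (S2).

\medskip\noindent
\textbf{Step 2: The definition of $\Phi$.}
For integers $1\leq j\leq m$ and $1\leq w\leq 2m$ define an automorphism $\pi_{j,w}$ of $\Q$ by
$$
\pi_{j,w}(r)=
\begin{cases}
r&\text{if }r\leq 0,\\
rw/j&\text{if }0\leq r\leq j,\\
w+r-j&\text{if }r\geq j.
\end{cases}
$$
Let $\Sigma$ be the finite set of these maps. Note that $\pi_{1,1}$ is the identity.
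Given $k$, we define $\sigma_\gamma\in\Sigma$ by recursion on $\gamma<\theta$.
\begin{itemize}
\item Suppose that none of $k_1,\ldots,k_m$ accumulates at $\gamma$.
Let $\sigma_\gamma=\pi_{1,\ell}$ if $k_{F_0}|\delta$ is positive for all sufficiently large $\delta<\gamma$, and let $\sigma_\gamma=\pi_{1,1}$ otherwise.
\item Otherwise let $j\leq m$ be the largest integer with $\gamma\in\acc(k_j)$.
Let $w(\gamma)$ be the largest $w\in\{1,\ldots,2m\}$ for which the set
$$\{\eta<\gamma:\exists i\in\{1,\ldots,m\}\ (\eta\in k_i\wedge\sigma_\eta(i)=w)\}$$
is cofinal in $\gamma$, or $1$ if there is none. Let $\sigma_\gamma=\pi_{j,w(\gamma)}$.
\end{itemize}
Define $\Phi(k)$ by
$$
\gamma\in\Phi(k)_{\sigma_\gamma(r)}\Leftrightarrow\gamma\in k_r.
$$
The map $\sigma_\gamma$ is a permutation from a fixed finite set, and it depends only on the part of $k_{F_0}$ strictly below $\gamma$.
So any family has a unique preimage under $\Phi$, computed by recursion on $\gamma$, and Definition \ref{defsym}$(\aleph)$ holds.
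The columns $r\leq 0$ are unchanged.
The next three steps verify Definition \ref{defsym}$(\beth)$.

\medskip\noindent
\textbf{Step 3: Constancy on blocks.}
Partition $\Q$ into the intervals $I_0=(-\infty,1]$, $I_j=(j,j+1]$ for $1\leq j<m$, and $I_m=(m,\infty)$.
Fix $F$, and let $F_1=\bigcup_{\sigma\in\Sigma}\sigma^{-1}[F]$.
Choose a rational $\varepsilon>0$ such that for each $r\in F_1$, the point $r-\varepsilon$ lies in the same interval $I_j$ as $r$, and $F_1\cap[r-\varepsilon,r)=\emptyset$.
Let $F'$ contain $F_0\cup F_1\cup\{r-\varepsilon:r\in F_1\}$ and a rational $r^*>\max(F\cup\{m\})$.

Fix an $F'$-stem $t$, and consider continuations $k=t*g$ where $g$ obeys a gauge.
A \emph{point} is an ordinal $\gamma>\hgt(t)$ which lies in some column $k_r$.
This $r$ is unique. We call it the \emph{old label} of $\gamma$, and we call $\sigma_\gamma(r)$ the \emph{new label} of $\gamma$.
If $r\in I_0$ then $\sigma_\gamma$ is given by the first clause of the recursion. If $r\in I_j$ for $j\geq 1$ then $\sigma_\gamma=\pi_{j,w(\gamma)}$.
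We claim that almost every $k$ satisfies:
\begin{enumerate}
\item [(B1)] If $j<m$, the point $\eta$ has its old label in $I_j$, and $\zeta=\min(k_{j+1}-\eta)$, then $\sigma_\eta=\sigma_\zeta$.
\item [(B2)] The value $w(\eta)$ is the same for all points $\eta$ with old label in $I_m$, and it is at least $\ell$.
\end{enumerate}

For $j=0$, (B1) follows from (S1).
Let $1\leq j<m$.
By Lemma \ref{lemdiag}$(\beth)$, applied at a height just below $\eta$, it suffices to prove the following for every stem $t'$: in almost every continuation of $t'$, the first points above $\hgt(t')$ of the columns in $F'\cap I_j$ all have the same value of $w$.
Since $\mu_{F'}$ is an ultrafilter, we need only find one such continuation obeying any given gauge.

Choose first the columns $r\leq j$.
Let $k^0$ continue $t'$ with these columns, and with no further points in the higher ones.
Each of the finitely many sets in the definition of $w$ for $k^0$ is either bounded or accumulates on a club.
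So the function $w$ of $k^0$ is constant on a club.
Choose the higher columns inside this club.
The $F_0$-columns of the resulting continuation agree with those of $k^0$ below the first new point $\zeta$ of column $j+1$.
The first new points of the columns in $I_j$ are all at most $\zeta$, so they have the same value of $w$. This proves (B1).

For (B2) argue in the same way with $j=m$, choosing the columns $r\leq m$ so that the set of selected points is unbounded, as we may by (S3).
Now the higher columns have no effect on $w$.
Selected points have new label $\ell$, so the constant value is at least $\ell$.

From now on assume that $k$ satisfies (B1) and (B2). In particular:
\begin{enumerate}
\item [(B3)] If $\gamma$ has its old label in $I_j$, then $\sigma_\eta=\sigma_\gamma$ for all sufficiently large points $\eta<\gamma$ with old label in $I_j$.
\end{enumerate}

\medskip\noindent
\textbf{Step 4: The new interlacing pattern.}
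Let $\gamma$ be a point with old label $r\in I_j$ and new label $\rho$.
We prove by induction on $j$:
\begin{enumerate}
\item [(P1)] All sufficiently large points below $\gamma$ have new labels below $\rho$.
\item [(P2)] Every $\rho'\in F$ with $\rho'<\rho$ is the new label of cofinally many points below $\gamma$.
\item [(P3)] If $r\in\{1,\ldots,m\}$ then $\rho$ is an integer in $[1,r]\cup[\ell,m+r]$.
\end{enumerate}
Recall that the old labels which occur cofinally below $\gamma$ are exactly the members of $F'$ below $r$.
If $j=0$ then by (B3) all large points below $\gamma$ are relabeled by $\sigma_\gamma$.
This gives (P1), and also (P2) since $\sigma_\gamma^{-1}[F]\subseteq F'$.
If $r=1$ then $\rho\in\{1,\ell\}$, so (P3) holds.

Let $j\geq 1$ and $w=w(\gamma)$, so that $\rho=w+r-j>w$.
By (P3) for the columns $1,\ldots,j$, the number $w$ is the largest new label which these columns take cofinally below $\gamma$, and
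\begin{equation}\label{eqw}
w\in[1,j]\cup[\ell,m+j].
\end{equation}
This yields (P3).

For (P1), let $\eta<\gamma$ be a large point.
If its old label is in $I_j$ then its new label is below $\rho$ by (B3).
If its old label is in $I_i$ for some $i<j$, let $\zeta=\min(k_{i+1}-\eta)$, so that $\zeta<\gamma$.
By (B1) the new label of $\eta$ is at most that of $\zeta$, which is at most $w$.

For (P2) there are three cases.
If $w<\rho'<\rho$ then $\sigma_\gamma^{-1}(\rho')$ is a member of $F'\cap I_j$ below $r$, and we use (B3).
If $\rho'=w$ we use the definition of $w$.
If $\rho'<w$ we apply the induction hypothesis to the points of the columns $1,\ldots,j$ whose new label is $w$.

\medskip\noindent
\textbf{Step 5: Conclusion.}
Let $A$ be a gauge, and assume in addition that $g$ obeys $A$.
Let $g'$ be the part of $\Phi(k)_F$ above $\hgt(t)$.
By (P1) no column of $g'$ contains an accumulation point of itself, and $g'$ inherits ladders from $g$.
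By (B2) the points of $g_{r^*}$ have new labels above $\max F$, so by (P2) every column of $g'$ is unbounded.
Thus $g'$ is a tower.

Let $\gamma\in g'_\rho$ have old label $r$, so $r\in F_1$.
Then $\gamma\in A_\gamma$ and $\overline{g_{r-\varepsilon}}\cap\gamma\in A_\gamma$.
Let $\rho'<\rho$ be in $F$.
By (B3) and the choice of $\varepsilon$, all large points of $g_{r-\varepsilon}\cap\gamma$ have new labels above $\rho'$.
By (P2) they belong to $\acc(g'_{\rho'})$.
Hence $\overline{g'_{\rho'}}\cap\gamma$ contains a final segment of $\overline{g_{r-\varepsilon}}\cap\gamma$, and so it is in $A_\gamma$.
Therefore $g'$ obeys $A$, and $\Phi$ is a symmetry.

Finally, take $F$ with $\ell\in F$.
A point with old label in $I_0$ has new label $\ell$ iff it is selected.
By \eqref{eqw}, a point with old label in $I_j$ for $1\leq j<m$ has a new label which is at most $m$ or larger than $\ell$.
By (B2), a point with old label in $I_m$ has a new label larger than $\ell$.
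So in almost every continuation $k$ of any stem, $\Phi(k)_\ell$ agrees with the set of selected points above the stem.
By Lemma \ref{lemtransfer} and (S2), $\Phi(G)_\ell$ agrees with $h$ on a final segment of $\theta$.
\qedref{propshuffle}

Together with Corollary \ref{cornonew}, the following completes the proof of Theorem \ref{thmmain}.

\begin{theorem}
\label{thmstrong}
$N\models\theta\rightarrow(\theta)^\theta_{\mathcal{P}(\R)}$.
\end{theorem}

\pf
In $N$ let $c:[\theta]^\theta\rightarrow\mathcal{P}(\R)$.
Fix a definition of $c$ from $\mathscr{S}$, $G_{F^*}$ and a member of $M$.
Let $q>\max F^*$ and $F=F^*\cup\{q\}$.
For $x\in\R$ let $\varphi_x$ be the $F$-statement ``$x\in c(G_q)$'', written with this definition of $c$.
For an $F$-stem $t$ put $v(t)=\{x\in\R:v_{\varphi_x}(t)=1\}$. The function $v$ is in $M$.
By Lemmas \ref{lemvalue} and \ref{lemdiag} there is a gauge $A$ such that
$$
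v((t*g)|\eta)=v(t)
$$
for every stem $t$, every $\eta\geq\hgt(t)$ and every $g$ obeying $A$.

Write $t[b]$ for the stem obtained from $t$ upon replacing column $q$ by $b$.
Let $Z\in M$ be the set of pairs $(t,t')$ such that $v(t'[b])=v(t[\emptyset])$ for every $b\subseteq t'_q-(\hgt(t)+1)$.
Shrinking the top column preserves obedience.
Hence $(t,(t*g)|\eta)\in Z$ whenever $g$ obeys $A$ and $\eta\geq\hgt(t)$.
Let $\delta_0$ be given by Lemma \ref{lemtransfer} for $Z$, and set
$$
H=G_q-(\delta_0+1),\qquad Y=v((G_F|\delta_0)[\emptyset]).
$$
Then $H\in N$ and $H$ has order type $\theta$.

Let $h\in[H]^\theta\cap N$.
By Proposition \ref{propshuffle} and Lemma \ref{lemsym} there is a generic $G'$ with $G'_{F^*}=G_{F^*}$ and $G'_q=h$, which gives the same extension and the same $\mathscr{S}$ as $G$.
So for $G'$ the statement $\varphi_x$ says that $x\in c(h)$.
For every $\eta\geq\delta_0$ the set $h\cap(\eta+1)$ is in $M$, and
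$$
v(G'_F|\eta)=v((G_F|\eta)[h\cap(\eta+1)])=Y.
$$
By Lemma \ref{lemvalue}$(\gimel)$ we have $c(h)=Y$, so $H$ is $c$-monochromatic.
\qedref{thmstrong}

\begin{remark}
\label{remdc}
For $r\in\Q$ let $f_r(\alpha)=\min(G_r-(\alpha+1))$.
Each $f_r$ is in $N$, and by Lemma \ref{lemtransfer}, if $r<r'$ then $f_r(\alpha)<f_{r'}(\alpha)$ for all large $\alpha$.
So in $N$ the order of eventual domination on ${}^\theta\theta$ has no rank function.
It has no infinite descending sequence in $N$ either, since $\theta$ is regular there.
Hence \textsf{DC} fails in $N$.
For the same reason the ultrapower of $\Theta$ by a normal measure is illfounded in $N$, so $\Theta$ does not generate a Kleinberg sequence.
\end{remark}

Under \textsf{DC}, Kleinberg's theory would produce a measurable cardinal above $\Theta$ with partition properties of exponent $\Theta$.
It seems that a different construction is needed for that.

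\begin{question}
\label{qdc}
Is $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}+\Theta\rightarrow(\Theta)^\Theta_2$ consistent?
\end{question}

Our argument uses the fact that $M$ contains all the bounded subsets of $\theta$.
Thus it does not give a strong partition cardinal strictly above $\Theta$, the hypothesis which appears in \cite[Section 4]{BG}.
We also do not know whether our assumption is optimal.

\begin{question}
\label{qstrength}
What is the consistency strength of $\mathsf{ZF}+\mathsf{AD}_\R+\Theta\rightarrow(\Theta)^\Theta_2$?
\end{question}

\end{document}
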